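\documentclass[leqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notationstar}{Notation}

\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
  \textbf{\LARGE \Cstar-simplicity of groups acting on trees:\\[0.3em] a counterexample and a short proof}
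\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Let $G$ be a closed non-amenable group of automorphisms of a locally finite tree, with no non-trivial compact normal subgroup. The main theorem of Raum's article on locally compact Powers groups asserts that $\Cred(G)$ is simple as soon as $\cN_G(K)/K$ has an element of infinite order for one compact open subgroup $K$. We show that this is false. It becomes true if $K$ can be taken arbitrarily small, which is automatic when $K$ is topologically finitely generated, and we give a short proof of this corrected theorem. Under the original hypothesis, the same method yields simplicity of a reduced Hecke \Cstar-algebra. The Schlichting completions of Baumslag-Solitar groups are covered as a special case.
\end{abstract}

\section{Introduction}

A locally compact group $G$ is called \Cstar-simple if its reduced \Cstar-algebra $\Cred(G)$ is simple. The subject began with Powers' averaging argument for the free group \cite{powers}, which de la Harpe turned into a general criterion \cite{harpe85}. For discrete groups, \Cstar-simplicity is now understood through boundary actions \cite{kk,bkko}.

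Much less is known about non-discrete \Cstar-simple groups, whose existence was asked about in \cite[Question 5]{harpe07}. Raum \cite{raum} proposed a class of examples acting on trees. Suzuki constructed examples out of discrete \Cstar-simple groups \cite{suzuki17}, and later showed that every totally disconnected locally compact group is an open subgroup of a \Cstar-simple group \cite{suzuki22}. In an erratum \cite{erratum}, Raum used Suzuki's first construction to treat the Schlichting completions of Baumslag-Solitar groups. Mukohara \cite{mukohara} extended this result to certain generalised Baumslag-Solitar groups. Recently, Kamagami \cite{kamagami} proved that the Neretin groups are \Cstar-simple.

This article concerns the general statement of \cite{raum}. We write $\cN_G(K)$ for the normaliser of $K$ in $G$.

\begin{notationstar}
  Let $T$ be a locally finite tree and let $G \leq \Aut(T)$ be a closed non-amenable subgroup whose only compact normal subgroup is the trivial one. We consider two conditions on such a group.
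  \begin{itemize}
  \item[($*$)] For some compact open subgroup $K \leq G$, the group $\cN_G(K)/K$ has an element of infinite order.
  \item[($**$)] Every neighbourhood of the identity contains such a subgroup $K$.
  \end{itemize}
\end{notationstar}

The main theorem of \cite{raum}, Theorem 6.2 there, says that ($*$) implies \Cstar-simplicity. We do not prove it at full strength, because it is false.

\begin{thmstar}[Theorem \ref{thm:counterexample}]
  \label{intro:counterexample}
  There is a closed vertex-transitive group of automorphisms of the $4$-regular tree which satisfies ($*$) and is not \Cstar-simple.
\end{thmstar}

Changing one quantifier repairs the statement.

\begin{thmstar}[Theorem \ref{thm:simplicity} and Corollary \ref{cor:criteria}]
  \label{intro:simplicity}
  Every group satisfying ($**$) is \Cstar-simple. In particular, a group satisfying ($*$) is \Cstar-simple if it has a topologically finitely generated compact open subgroup.
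\end{thmstar}

Topological finite generation is the additional hypothesis that \cite{raum} already imposes for its results on factoriality and non-amenability. We do not know whether a \Cstar-simple group satisfying ($*$) must satisfy ($**$). With no additional hypothesis, the following part of the original theorem survives. Here $p_L$ denotes the averaging projection of a compact open subgroup $L$.

\begin{thmstar}[Theorem \ref{thm:hecke}]
  \label{intro:hecke}
  If $G$ satisfies ($*$), then there is a vertex stabiliser $L \leq G$ whose reduced Hecke \Cstar-algebra $p_L \Cred(G) p_L$ is simple. The group $G$ is \Cstar-simple if and only if $p_L$ is full, and it is never of type ${\rm I}$.
\end{thmstar}

Theorem \ref{intro:simplicity} applies to the Baumslag-Solitar examples of \cite{raum} and to many others.

\begin{thmstar}[Theorem \ref{thm:bs}]
  Let a group act on a locally finite tree $T$ with at least three ends. Assume that it fixes no end, preserves no proper subtree and has an abelian vertex stabiliser. Then the closure of its image in $\Aut(T)$ is \Cstar-simple. In particular, the Schlichting completion of $\mathrm{BS}(m,n)$ is \Cstar-simple for $2 \leq |m| \leq n$.
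\end{thmstar}

The proof of Theorem \ref{intro:simplicity} has two steps. Let $g$ be a hyperbolic element normalising a compact open subgroup, and let $N$ be the stabiliser of its axis. Averaging over the powers of $g$ shows that restriction of functions to $N$, followed by compression with an averaging projection, preserves every ideal. We then compose finitely many of these maps, for axes lying in different directions, and only the averaging projection is left. The argument needs neither the Powers property with control nor the index estimates of \cite{raum}, and there is no separate proof of fullness. It uses no \Cstar-simplicity result for discrete groups, as \cite{suzuki17,erratum} do, and no normal forms in graphs of groups, as \cite{mukohara} does.

Several ingredients come from earlier work. The estimate in Lemma \ref{lem:averaging} is Powers'. Averaging over the powers of a single element goes back to Akemann-Lee \cite{al} and Bekka-Cowling-de la Harpe \cite{bch}. For discrete groups, Amrutam-Jiang \cite[Section 3]{aj} use it to reach the conditional expectation onto a cyclic subgroup. Lemma \ref{lem:axis} is close to \cite[Section 3]{raum}. Deducing simplicity from the fact that a non-zero ideal contains the averaging projections of small subgroups follows \cite{raum,suzuki22,mukohara}. The group in Theorem \ref{intro:counterexample} is a variant of the universal groups of Burger-Mozes \cite{bm}, and the obstruction, a pair of elements with disjoint supports, is familiar for discrete groups from Haagerup-Olesen \cite{ho} and Le Boudec \cite{leboudec}.

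We know of no earlier counterexample to the theorem. However, we have not had access to the text of \cite{erratum}, and our account of it relies on \cite{mukohara,suzuki22}. We claim no priority for noticing that the original proof fails.

\section{Preliminaries}

\subsection{Groups acting on trees}
\label{sec:trees}

Trees are locally finite and are identified with their geometric realisations. The compact space of ends of $T$ is denoted by $\partial T$. Deleting an open edge leaves two subtrees $W$ and $W^{\mathrm c}$, called \emph{half-trees}, whose boundaries partition $\partial T$ into two clopen sets. In a closed subgroup of $\Aut(T)$, the pointwise stabilisers of the balls around a vertex are compact open and form a neighbourhood basis of the identity. An automorphism is \emph{hyperbolic} if it fixes no point of $T$. We use the following classical facts; see \cite{tits}, \cite[Chapter I]{fn} and \cite{ab}.
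\begin{itemize}
\item[(T1)] A hyperbolic automorphism $g$ preserves a unique line, its \emph{axis}, and translates along it. Every non-empty convex $g$-invariant subset of $T$ contains the axis.
\item[(T2)] A compact subgroup of $\Aut(T)$ fixes a point of $T$. A subgroup without hyperbolic elements fixes a point of $T$ or exactly one end.
\item[(T3)] If a subgroup contains hyperbolic elements, then the union of their axes is a subtree.
\item[(T4)] A closed subgroup is amenable if and only if it fixes a point of $T$, fixes an end or preserves a line.
\end{itemize}

Let $K$ be a compact open subgroup of a closed group $G \leq \Aut(T)$. An element of $\cN_G(K)$ has infinite order modulo $K$ if and only if it is hyperbolic. Indeed, a non-hyperbolic element lies in a compact subgroup and so has a positive power in $K$, while $K$ contains no hyperbolic element. So ($*$) says that some compact open subgroup is normalised by a hyperbolic element, and ($**$) says that there are arbitrarily small such subgroups.

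\begin{lemma}
  \label{lem:minimal}
  Let $G \leq \Aut(T)$ be closed and non-amenable, with no non-trivial compact normal subgroup. Let $T'$ be the union of the axes of its hyperbolic elements. Then $G$ embeds as a closed subgroup of $\Aut(T')$. The tree $T'$ has no leaves and at least three ends, and for any two half-trees $W, W'$ of $T'$ there is $h \in G$ with $hW \subset W'$.
\end{lemma}
\begin{proof}
  By (T2)--(T4), $T'$ is a non-empty invariant subtree and is not a line. Being a union of lines, it has no leaves and at least three ends. The homomorphism $G \to \Aut(T')$ is continuous and proper. Its kernel is compact, hence trivial, so it is a closed embedding.

  The edge bounding $W$ lies on the axis of some $g \in G$, and we may assume that the attracting end $x$ of $g$ lies in $\partial W$. By (T4), the orbit $Gx$ has at least two points. The lines joining points of $Gx$ form an invariant convex set, which equals $T'$ by (T1). So $kx \in \partial W'$ for some $k \in G$. The half-trees $g^n W$ shrink to $x$, whence $k g^n W \subset W'$ for large $n$.
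\end{proof}

We call $T'$ the \emph{minimal subtree} of $G$.

\subsection{Group \Cstar-algebras}

Let $G$ be a totally disconnected locally compact group with left Haar measure $\mu$. The algebra $\Cred(G)$ is the norm closure of $\Cc(G)$, acting faithfully on $\Ltwo(G)$ by left convolution. Ideals are always closed and two-sided. The left translations $u_g$, $g \in G$, are multipliers of $\Cred(G)$, so multiplication by them preserves ideals.

For a compact open subgroup $U \leq G$, the \emph{averaging projection} $p_U = \mu(U)^{-1} \one_U$ projects onto the left $U$-invariant functions. We have $u_g p_U u_g^* = p_{gUg^{-1}}$, and $p_U \leq p_K$ if $K \leq U$. As $U$ shrinks to the identity, the $p_U$ form an approximate unit. The functions $\one_{UfU}$, $f \in G$, span a dense subspace of the \emph{reduced Hecke \Cstar-algebra} $p_U \Cred(G) p_U$. The projection $p_U$ is \emph{full} if it lies in no proper ideal of $\Cred(G)$.

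If $H \leq G$ is open, then $\Cred(H) \subset \Cred(G)$, and restriction of functions extends to a conditional expectation $\rE_H : \Cred(G) \to \Cred(H)$. It is given by compression to $\Ltwo(H)$.

\begin{lemma}
  \label{lem:expectations}
  Let $U \leq G$ be compact open and let $H \leq G$ be open.
  \begin{itemize}
  \item[(i)] For every $f \in G$ we have
    $\displaystyle p_U \rE_H(\one_{UfU}) p_U = \frac{\mu(UfU \cap H)}{\mu(UfU)} \one_{UfU}$.
  \item[(ii)] If $a \in p_U \Cred(G) p_U$ is positive and non-zero, then $\rE_U(a) = c p_U$ for some $c > 0$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The left hand side of (i) is a $U$-biinvariant function supported in $UfU$, and its integral is $\mu(UfU \cap H)$. This proves (i).

  Checking on double cosets, we find $\rE_U(a) = \mu(U)^{-1} \langle a \one_U, \one_U \rangle p_U$. If this vanishes, then $a \one_U = 0$ by positivity. Since $a$ commutes with right translations, it then annihilates every $\one_{Uh}$. These vectors span a dense subspace of $p_U \Ltwo(G)$, so $a = 0$.
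\end{proof}

\section{A counterexample}

In this section we show that ($*$) does not imply \Cstar-simplicity. Let $T$ be the Cayley tree of the free group $\mathbb{F}_2 = \langle s, t \rangle$, with edges $\{w, ws\}$ and $\{w, wt\}$. We put
\begin{equation*}
  G = \{ f \in \Aut(T) \mid f(ws) = f(w)s \text{ for all } w \in \mathbb{F}_2 \}.
\end{equation*}
So elements of $G$ preserve the $s$-edges together with their orientation, but may reverse $t$-edges. This is a closed subgroup of $\Aut(T)$ containing the left translations by $\mathbb{F}_2$.

\begin{theorem}
  \label{thm:counterexample}
  The group $G$ satisfies ($*$), and $\Cred(G)$ is not simple.
\end{theorem}
\begin{proof}
  Since $\mathbb{F}_2$ is a discrete subgroup, $G$ is not amenable. The fixed point set of a compact normal subgroup is non-empty, convex and $\mathbb{F}_2$-invariant. So it equals $T$, and the subgroup is trivial. Let $K$ be the stabiliser of the vertex $e$. As $f(s) = f(e)s$ for all $f \in G$, it is also the stabiliser of the vertex $s$. Hence the hyperbolic element $s$ normalises $K$, and ($*$) holds.

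  Let $\alpha \in K$ be the group automorphism of $\mathbb{F}_2$ given by $s \mapsto s$ and $t \mapsto t^{-1}$. Let $W_\pm$ be the half-tree of reduced words beginning with $s^{\pm 1}$. Define $f_\pm$ to be $\alpha$ on $W_\pm$ and the identity elsewhere. Since $\alpha$ fixes the edges $\{e, s^{\pm 1}\}$ pointwise, $f_+$ and $f_-$ belong to $K$. They are non-trivial involutions with disjoint supports, so they generate a group of order four. Take a compact open subgroup $U \leq G$ meeting this group trivially. Then
  \begin{equation*}
    z = (1 - u_{f_+})(1 - u_{f_-}) p_U
    = \mu(U)^{-1} \bigl( \one_U - \one_{f_+ U} - \one_{f_- U} + \one_{f_+ f_- U} \bigr)
  \end{equation*}
  is a non-zero element of $\Cred(G)$.

  The representation $\pi$ of $G$ on $\ell^2(\mathbb{F}_2) = \ell^2(G/K)$ is the subrepresentation of $\Ltwo(G)$ on the right $K$-invariant functions. It therefore defines a non-zero representation of $\Cred(G)$. The range of $1 - \pi(f_-)$ consists of functions supported in $W_-$, and these are fixed by $f_+$. So $\pi(z) = 0$, and $\ker \pi$ is a non-zero proper ideal.
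\end{proof}

\begin{remark}
  In \cite{raum}, condition ($*$) also has a geometric formulation. It asks that all valencies be at least three, that $G$ act minimally on $\partial T$, and that some end have an open stabiliser containing a hyperbolic element of modulus one. Our example satisfies this as well. The tree is $4$-regular and $\mathbb{F}_2$ already acts minimally on $\partial T$. The stabiliser of the end $s^\infty$ contains $K$ and $s$, and $s$ has modulus one because it normalises $K$.
\end{remark}

\begin{remark}
  The proof in \cite{raum} depends on Lemma 5.1 there, which claims that
  \begin{equation*}
    p_K u_g^* p_K u_g p_K \geq [K : K \cap gKg^{-1}]^{-2} p_K
  \end{equation*}
  for every compact open subgroup $K$ of a locally compact group and every element $g$. This fails in the symmetric group on four letters. If $K = \langle (1\,2) \rangle$ and $g^{-1}Kg = \langle (3\,4) \rangle$, then the left hand side is the averaging projection of $\langle (1\,2), (3\,4) \rangle$, a proper subprojection of $p_K$.
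\end{remark}

\section{Averaging along an axis}

In this section we show that averaging over one hyperbolic element produces a map preserving all ideals. Throughout, $G \leq \Aut(T)$ is closed and $g \in G$ is a hyperbolic element normalising a compact open subgroup $K \leq G$. We denote by $\ell$ the axis of $g$ and put $N = \{f \in G \mid f\ell = \ell\}$.

\begin{lemma}
  \label{lem:axis}
  The group $K$ fixes $\ell$ pointwise, so that $N$ is open. Moreover, the following statements hold.
  \begin{itemize}
  \item[(i)] There is an open subgroup $M \leq K$, normal in $N$, such that $N/M$ is virtually cyclic.
  \item[(ii)] If $f \in G$ maps an end of $\ell$ to an end of $\ell$, then $f \in N$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The fixed point set of $K$ is non-empty, convex and $g$-invariant, so it contains $\ell$.

  (i) The group $\langle g \rangle$ has finitely many orbits on the vertices of $\ell$, so it is cocompact in $N$. Hence every open subgroup of $N$ containing $g$ has finite index. Applying this to $\cN_N(K)$, we see that $K$ has finitely many conjugates in $N$. Their intersection $M$ is open and normal in $N$, and $\langle g \rangle M$ has finite index for the same reason.

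  (ii) Let $R \subset \ell$ be a ray. Its pointwise stabiliser $G_R$ is compact and contains $K$, so it is open. One of the groups $G_R$ and $G_{gR} = g G_R g^{-1}$ contains the other. They have the same Haar measure, since conjugation by $g$ preserves $K$ and hence $\mu$. So they are equal. It follows that $G_R$ fixes $\bigcup_{n \in \mathbb{Z}} g^n R = \ell$ pointwise.

  If $f$ is as in the statement, then the axes $\ell$ of $g$ and $f\ell$ of $g' = fgf^{-1}$ share a ray. The two elements have the same translation length, so one of $g g'$ and $g^{-1} g'$ fixes a subray pointwise, and therefore fixes $\ell$. Thus $g'$ preserves $\ell$, and (T1) gives $f\ell = \ell$.
\end{proof}

For a bounded operator $a$ on $\Ltwo(G)$ we write
\begin{equation*}
  \Phi_n(a) = \frac{1}{n} \sum_{i=1}^n u_g^i a u_g^{-i}.
\end{equation*}
These averages remove everything supported outside $N$.

\begin{lemma}
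  \label{lem:averaging}
  For all $a \in \Cred(G)$ we have $\| \Phi_n(a - \rE_N(a)) \| \to 0$.
\end{lemma}
\begin{proof}
  Since $\Phi_n$ and $\rE_N$ are contractions, we may assume that $a \in \Cc(G)$. Then $b = a - \rE_N(a)$ has compact support $F \subset G \setminus N$. Let $x, y$ be the ends of $\ell$. By Lemma \ref{lem:axis}(ii), the compact set $F\{x,y\}$ is disjoint from $\{x,y\}$. So there is a clopen neighbourhood $O \subset \partial T$ of $\{x,y\}$ with $FO \cap O = \emptyset$. The projection of $D = \partial T \setminus O$ to $\ell$ is a finite set, say of $r$ vertices. As $g$ translates along $\ell$, each end lies in at most $r$ of the sets $g^i D$.

  Let $q$ be the projection of $\Ltwo(G)$ onto the functions supported in $\{h \in G \mid hx \in D\}$. The previous paragraph gives
  \begin{equation*}
    (1-q) b (1-q) = 0 \qquad \text{and} \qquad \|\Phi_n(q)\| \leq r/n.
  \end{equation*}
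  So $b = qb + (1-q)bq$. We apply the Cauchy-Schwarz inequality $\|\Phi_n(v^*w)\|^2 \leq \|\Phi_n(v^*v)\| \, \|\Phi_n(w^*w)\|$ to both summands and obtain $\|\Phi_n(b)\| \leq 2 \|b\| \sqrt{r/n}$.
\end{proof}

\begin{proposition}
  \label{prop:ideals}
  For every ideal $I$ of $\Cred(G)$ and every compact open subgroup $U \geq K$ we have $p_U \rE_N(I) p_U \subset I$.
\end{proposition}
\begin{proof}
  Take $M$ as in Lemma \ref{lem:axis}(i) and let $a \in I$ be positive. Since $I$ is spanned by its positive elements and $p_U \leq p_M$, it suffices to show that
  \begin{equation*}
    b = p_M \rE_N(a) p_M = \rE_N(p_M a p_M)
  \end{equation*}
  lies in $I$. Let $\pi : \Cred(G) \to \Cred(G)/I$ be the quotient map. We have $\Phi_n(p_M a p_M) \in I$, so Lemma \ref{lem:averaging} gives $\pi(\Phi_n(b)) \to 0$.

  The element $b$ is positive and belongs to $B = p_M \Cred(N) p_M$. This algebra is generated by the unitary representation $fM \mapsto u_f p_M$ of the virtually cyclic group $N/M$. So every irreducible representation $\sigma$ of $\pi(B)$ is finite dimensional. On $B$, the map $\Phi_n$ is an average of inner automorphisms, whence
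  \begin{equation*}
    \mathrm{Tr}\, \sigma(\pi(b)) = \mathrm{Tr}\, \sigma(\pi(\Phi_n(b))) \longrightarrow 0.
  \end{equation*}
  A positive matrix of trace zero vanishes. So $\sigma(\pi(b)) = 0$ for all $\sigma$, which means that $b \in I$.
\end{proof}

\section{\Cstar-simplicity}

We now prove the corrected theorem, by applying Proposition \ref{prop:ideals} to one axis behind each vertex of a sphere.

\begin{theorem}
  \label{thm:simplicity}
  If $G$ satisfies ($**$), then $\Cred(G)$ is simple.
\end{theorem}
\begin{proof}
  By Lemma \ref{lem:minimal} we may assume that $T$ is the minimal subtree. Fix a vertex $\rho$ and a radius $r \geq 1$. Let $S$ be the sphere of radius $r$ around $\rho$, and let $U$ be the pointwise stabiliser of $S \cup \{\rho\}$. Since $T$ has no leaves, $U$ is the pointwise stabiliser of the whole ball. For $\eta \in S$, let $W_\eta$ be the half-tree of all points whose geodesic to $\rho$ contains $\eta$. It is $U$-invariant.

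  \smallskip
  \textbf{Claim 1.} For each $\eta \in S$ there is a hyperbolic element which normalises an open subgroup of $U$ and whose axis $\ell_\eta$ lies in $W_\eta$.

  As $T$ has at least three ends, any two of them lie in the boundary of a common half-tree. So by Lemma \ref{lem:minimal} the open sets $h^{-1} \partial W_\eta \times h^{-1} \partial W_\eta$, $h \in G$, cover $\partial T \times \partial T$. By compactness, those with $h$ in some finite set $Q$ already cover it. Condition ($**$) provides a hyperbolic element $g$ normalising a compact open subgroup of $\bigcap_{h \in Q} h^{-1} U h$. Some $h \in Q$ moves both ends of its axis into $\partial W_\eta$, and $hgh^{-1}$ is as required.

  \smallskip
  \textbf{Claim 2.} If $N_\eta$ denotes the stabiliser of $\ell_\eta$, then $\bigcap_{\eta \in S} U N_\eta U = U$.

  Let $f$ lie in the intersection. For each $\eta \in S$ write $f = k_\eta n_\eta k'_\eta$, with $k_\eta, k'_\eta \in U$ and $n_\eta \in N_\eta$. Then
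  \begin{equation*}
    \rmd(f\rho, k_\eta \ell_\eta) = \rmd(n_\eta \rho, \ell_\eta) = \rmd(\rho, \ell_\eta) = \rmd(\rho, k_\eta \ell_\eta).
  \end{equation*}
  If $f\rho \neq \rho$, we can choose $\eta$ so that $\rho$ separates $f\rho$ from $W_\eta$. Since $k_\eta \ell_\eta \subset W_\eta$, this contradicts the displayed equality. So $f$ fixes $\rho$, and hence so does each $n_\eta$. Then $n_\eta$ fixes the geodesic from $\rho$ to $\ell_\eta$, which contains $\eta$. Thus $f\eta = \eta$ for all $\eta \in S$, proving the claim.

  \smallskip
  Let $\Psi$ be the composition, in any order, of the maps $a \mapsto p_U \rE_{N_\eta}(a) p_U$, $\eta \in S$. By Claim 1 and Proposition \ref{prop:ideals}, $\Psi$ preserves every ideal. By Lemma \ref{lem:expectations}(i), it multiplies $\one_{UfU}$ by
  \begin{equation*}
    \prod_{\eta \in S} \frac{\mu(UfU \cap N_\eta)}{\mu(UfU)}.
  \end{equation*}
  This number is positive for $f \in U$, because each $N_\eta$ is open. It is zero for $f \notin U$ by Claim 2. So on $p_U \Cred(G) p_U$ the map $\Psi$ is a non-zero multiple of $\rE_U$.

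  Now let $I$ be a non-zero ideal and let $a \in I$ be positive and non-zero. For all large $r$ we have $p_U a p_U \neq 0$. We have just seen that $\rE_U(p_U a p_U) \in I$, so $p_U \in I$ by Lemma \ref{lem:expectations}(ii). As $r \to \infty$, these projections form an approximate unit. Hence $I = \Cred(G)$.
\end{proof}

\subsection{Applications}

We first give two ways of checking ($**$), and then return to the original hypothesis ($*$).

\begin{corollary}
  \label{cor:criteria}
  Let $G \leq \Aut(T)$ be closed and non-amenable, with no non-trivial compact normal subgroup. In each of the following cases $G$ satisfies ($**$), and is therefore \Cstar-simple.
  \begin{itemize}
  \item[(i)] $G$ satisfies ($*$) and has a topologically finitely generated compact open subgroup.
  \item[(ii)] Some non-trivial element of $G$ has an open centraliser.
  \end{itemize}
\end{corollary}
\begin{proof}
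  (i) Let $g$ be a hyperbolic element normalising a compact open subgroup $K$. All compact open subgroups are commensurate, so $K$ is topologically finitely generated. It hence admits only finitely many continuous homomorphisms to each finite symmetric group, and so has finitely many open subgroups of index at most $n$. Their intersection $K_n$ is open and normalised by $g$. The groups $K_n$ form a neighbourhood basis of the identity.

  (ii) The elements with an open centraliser form a non-trivial normal subgroup $H$. Suppose that $H$ contains no hyperbolic element. If $H$ fixes a point of $T$, then its fixed point set is convex and $G$-invariant, so it contains the minimal subtree by (T1). This contradicts Lemma \ref{lem:minimal}. Otherwise $H$ fixes exactly one end by (T2). Then $G$ fixes this end, contradicting (T4). So some hyperbolic element has an open centraliser, and it normalises all sufficiently small compact open subgroups.
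\end{proof}

For the next statement, note that every line in the minimal subtree contains a vertex of valency at least three, since this tree is not itself a line.

\begin{theorem}
  \label{thm:hecke}
  Let $G$ satisfy ($*$) and let $T$ be its minimal subtree. Let $g$ be a hyperbolic element normalising a compact open subgroup, and let $L$ be the stabiliser of a vertex $\rho$ of valency at least three on the axis of $g$. Then $p_L \Cred(G) p_L$ is simple. Consequently, $G$ is \Cstar-simple if and only if $p_L$ is full, and $G$ is not of type ${\rm I}$.
\end{theorem}
\begin{proof}
  Let $K$, $\ell$ and $N$ be associated with $g$ as in the previous section, so that $K \leq L \cap N$. Let $W$ be a half-tree which is disjoint from $\ell$ and bounded by an edge at $\rho$. By Lemma \ref{lem:minimal} there is $h \in G$ with $hW^{\mathrm c} \subset W$, or equivalently $W^{\mathrm c} \subset hW$. Then $h\ell \subset W$ and $\ell \subset hW$, so the shortest path from $\ell$ to $h\ell$ runs from $\rho$ to $h\rho$. Put $N' = hNh^{-1}$ and $L' = hLh^{-1}$. The open subgroup $C = N \cap N'$ fixes this path, and hence $C \leq L \cap L'$.

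  Every ideal of $p_L \Cred(G) p_L$ has the form $p_L I p_L$ for an ideal $I$ of $\Cred(G)$. Suppose that $a \in p_L I p_L$ is positive and non-zero. Proposition \ref{prop:ideals} shows that $\rE_N(a) = p_K \rE_N(a) p_K \in I$. Applying it again, to $hgh^{-1}$, we find that $I$ contains
  \begin{equation*}
    p_{L'} \rE_{N'}(\rE_N(a)) p_{L'} = p_{L'} \rE_C(\rE_L(a)) p_{L'} = \frac{c}{[L:C]} \, p_{L'} p_C p_{L'} = \frac{c}{[L:C]} \, p_{L'},
  \end{equation*}
  where $c > 0$ comes from Lemma \ref{lem:expectations}(ii). So $p_L = u_h^* p_{L'} u_h \in I$, which proves simplicity.

  A \Cstar-algebra with a simple full corner is simple, and in a simple \Cstar-algebra every non-zero projection is full. This gives the stated equivalence. Finally, $p_L \Cred(G) p_L$ is unital and simple, and it is infinite dimensional because $G$ is not compact. So it is not of type ${\rm I}$. Since type ${\rm I}$ passes to quotients and corners, $G$ is not of type ${\rm I}$ either.
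\end{proof}

In particular, the conclusion of \cite[Corollary 6.4]{raum}, that these groups are not of type ${\rm I}$, is unaffected by the counterexample.

\section{Schlichting completions of Baumslag-Solitar groups}

In this section we recover the examples that motivated \cite{raum}. For $2 \leq |m| \leq n$, the group $\mathrm{BS}(m,n) = \langle a, t \mid t a^m t^{-1} = a^n \rangle$ acts on its Bass-Serre tree, which is $(|m|+n)$-regular with vertex set $\mathrm{BS}(m,n)/\langle a \rangle$. The Schlichting completion $\mathrm{G}(m,n)$ is the closure of its image in the automorphism group of this tree.

\begin{theorem}
  \label{thm:bs}
  Let $\Gamma$ act on a locally finite tree $T$ with at least three ends. Assume that $\Gamma$ fixes no end, preserves no proper subtree and has an abelian vertex stabiliser. Then the closure $G$ of its image in $\Aut(T)$ is \Cstar-simple. In particular, $\mathrm{G}(m,n)$ is \Cstar-simple.
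\end{theorem}
\begin{proof}
  By (T4), $G$ is not amenable, and by assumption $T$ is its minimal subtree. The fixed point set of a compact normal subgroup contains all axes by (T1) and (T2), so such a subgroup is trivial. If the vertex stabiliser $\Gamma_\rho$ is abelian, then so is the open subgroup $G_\rho$, in which it has dense image. If $G_\rho$ is non-trivial, its elements have open centralisers. If it is trivial, then $G$ is discrete and all centralisers are open. In both cases Corollary \ref{cor:criteria}(ii) applies.

  The group $\mathrm{BS}(m,n)$ is vertex-transitive, so it preserves no proper subtree. The vertex stabiliser $\langle a \rangle$ permutes the adjacent edges in two orbits, of sizes $|m|$ and $n$. It fixes none of these edges, and hence no end. So the first part applies.
\end{proof}

Theorem \ref{thm:bs} also contains the simplicity statement of \cite[Theorem 4.3]{mukohara} for locally finite graphs of groups. There all vertex groups are cyclic and no vertex stabiliser fixes an adjacent edge, which excludes both fixed ends and proper invariant subtrees. The underlying graph contains a cycle, so the Bass-Serre tree has a vertex of valency at least four.

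\end{document}
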